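\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SL}{SL}
\newcommand{\G}{\mathrm{G}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KL}{\mathrm{K}_2^{\mathrm{L}}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rB}{\mathsf{B}}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\rE}{\mathsf{E}}
\newcommand{\rF}{\mathsf{F}}

\title[A short proof of centrality of $\K_2$]{A short proof of centrality of $\K_2$ for Chevalley groups of type $\rE_\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

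\begin{document}

\begin{abstract}
We give a short proof that $\K_2(\Phi,R)$ is central in $\St(\Phi,R)$ for every commutative ring $R$ and every simply laced irreducible root system $\Phi$ of rank at least $4$, in particular for $\rE_6$, $\rE_7$, $\rE_8$.
We work modulo the center, where every relation supported on a proper Levi subsystem holds automatically. This removes the commutator calculations on which the earlier proofs rest.
\end{abstract}

\maketitle

\section{Introduction}

Fix a reduced irreducible root system $\Phi$ of rank $\ell\geq 2$ and a commutative unital ring $R$.
The root unipotents $t_\alpha(\xi)$ of the simply connected Chevalley group $\G(\Phi,R)$ generate its elementary subgroup $\E(\Phi,R)$.
The Steinberg group $\St(\Phi,R)$ has a generator $x_\alpha(\xi)$ for each of them, subject only to additivity and the Chevalley commutator formula.
The remaining relations form the kernel $\K_2(\Phi,R)$ of the map $\phi\colon x_\alpha(\xi)\mapsto t_\alpha(\xi)$:
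\[ 1\longrightarrow \K_2(\Phi,R)\longrightarrow \St(\Phi,R)\stackrel{\phi}{\longrightarrow}\E(\Phi,R)\longrightarrow 1. \]

M.~Stein~\cite{St73} proved that this extension is central when $R$ is local, and M.~Wendt~\cite{W} showed that for general rings it need not be central in rank $2$.
For $\ell\geq 3$ it is always central. The known proofs follow one of two methods.

The first method starts from the ``another presentation'' found by W.~van der Kallen~\cite{Ka} in type $\rA_\ell$ and by A.~Lavrenov~\cite{La} in type $\rC_\ell$.
S.~Sinchuk~\cite{Si} settled type $\rE_\ell$ by writing relative Steinberg groups as amalgams of linear ones and deducing a local-global principle from the work of M.~Tulenbaev~\cite{T}.
Lavrenov and Sinchuk~\cite{LS} extended this to all simply laced systems of rank at least $3$.

The second method is due to E.~Voronetsky~\cite{Vo1} and has since been carried as far as locally isotropic reductive groups~\cite{Vo2}.
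Its version for Chevalley groups, by Lavrenov, Sinchuk and Voronetsky~\cite{LSV}, is the work closest to ours.
There the Steinberg group of a localization of $R$ is made to act on a certain Steinberg pro-group.
The main technical step is \emph{root elimination}: one shows, by calculations with the Hall--Witt identity in the category of pro-groups, that the generators belonging to one root can be dropped from the presentation.

The aim of this paper is to prove the main theorem of~\cite{Si} without another presentation, relative Steinberg groups, pro-groups or root elimination.

\begin{thm}\label{centrality}
Let $\Phi$ be a simply laced irreducible root system of rank $\ell\geq4$, for example $\rE_6$, $\rE_7$ or $\rE_8$.
Then $\K_2(\Phi,R)$ is a central subgroup of $\St(\Phi,R)$ for every commutative ring $R$.
\end{thm}

To state the key step we need two terms.
A \emph{Levi relator} is an element of $\K_2(\Phi,R)$ that can be written as a word in generators $x_\alpha(\xi)$ whose roots $\alpha$ all lie in one hyperplane. The Levi relators generate a subgroup $\KL(\Phi,R)$.
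A commutative ring $I$, not necessarily unital, is \emph{factorable} if each of its elements is a product of two elements of $I$. The group $\St(\Phi,I)$ is defined by the usual presentation.

\begin{thm}\label{action}
Let $\Phi$ be as in Theorem~\ref{centrality}, let $A$ be a commutative unital ring and let $I$ be a factorable $A$-algebra.
Then $\St(\Phi,A)$ acts by automorphisms on $\St(\Phi,I)/\Cent(\St(\Phi,I))$ so that
\begin{equation}\label{formula}
{}^{x_\gamma(\xi)}\,\overline{x_\alpha(r)}=\overline{x_{\gamma+\alpha}(N_{\gamma\alpha}\xi r)\,x_\alpha(r)},\qquad \alpha\neq-\gamma,\ \xi\in A,\ r\in I.
\end{equation}
The subgroup $\KL(\Phi,A)$ acts trivially.
\end{thm}

Here the bar denotes the class modulo the center, and the first factor on the right is omitted if $\gamma+\alpha\notin\Phi$.
As in~\cite{Si}, Theorem~\ref{centrality} has the following consequence.

\begin{cor}\label{uce}
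For $\Phi=\rE_6,\rE_7,\rE_8$ the universal central extension of $\E(\Phi,R)$ is $\St(\Phi,R)$.
\end{cor}

The idea of the proof is as follows.
Levi relators are central for an elementary reason.
Hence, modulo the center, any identity whose roots span a proper subspace can be checked in the Chevalley group.
Every identity needed for Theorem~\ref{action} involves roots spanning at most three dimensions and is obvious in the Chevalley group.
Passing to the central quotient loses nothing, because the groups involved are perfect.

To our knowledge this use of the central quotient is new. The other ingredients are borrowed.
The plan of letting a localized Steinberg group act, and then showing that a certain ideal of $R$ is the unit ideal, comes from~\cite{Vo1,LSV}.
The centrality of Levi relators is the classical argument for stable $\K_2$, see~\cite[Theorem~5.1]{M}; it also appears in the last step of~\cite{Si}.
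The ring in Lemma~\ref{dilation} is a variant of the direct limit used in~\cite{T,Si}, modified to be factorable like the pro-rings of~\cite{Vo1,LSV}.
Lemma~\ref{local} is a form of Stein's theorem on local rings, and we include its proof.
Thus Theorem~\ref{centrality} depends only on textbook facts about root systems and Chevalley groups.
Our argument does not reach rank $3$, and we do not reprove the local-global principle of~\cite{Si} or the crossed module theorem of~\cite{LSV}.

Section~\ref{prelim} fixes notation. Theorem~\ref{action} is proved in Section~\ref{modcenter}, and Theorem~\ref{centrality} in Section~\ref{main}.

\section{Preliminaries}\label{prelim}

We put $[x,y]=xyx^{-1}y^{-1}$.
Rings and algebras are commutative. They are unital, except possibly for those denoted by $I$.
From now on $\Phi$ is simply laced and irreducible, and spans a Euclidean space $\VV$ of dimension $\ell\geq4$.

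\subsection{A root-theoretic lemma}

\begin{lemma}\label{roots}
Let $V$ be a proper subspace of $\VV$. Every root $\alpha\in V$ is a sum of two roots lying outside $V$.
\end{lemma}
\begin{proof}
The span $V'$ of $\Phi\setminus V$ is nonzero. It is stable under every reflection $\sigma_\beta$, $\beta\in\Phi$: either $\beta\in V$ and $\sigma_\beta$ permutes $\Phi\setminus V$, or $\beta\in V'$.
The Weyl group acts irreducibly, so $V'=\VV$.
Hence $(\alpha,\beta)>0$ for some root $\beta\notin V$, and then $\alpha-\beta$ is also a root outside $V$.
\end{proof}

\subsection{Steinberg groups}

Let $N_{\alpha\beta}=\pm1$ be the structure constants of a fixed Chevalley basis.

\begin{dfn}
For a ring $I$, not necessarily unital, $\St(\Phi,I)$ is the group with generators $x_\alpha(r)$, $\alpha\in\Phi$, $r\in I$, and relations
\begin{align}
x_\alpha(r)\,x_\alpha(r')&=x_\alpha(r+r'),\label{add}\\
[x_\alpha(r),x_\beta(r')]&=x_{\alpha+\beta}(N_{\alpha\beta}\,rr'),\qquad \alpha\neq-\beta.\label{comm}
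\end{align}
The right-hand side of~\eqref{comm} is read as $1$ if $\alpha+\beta\notin\Phi$.
\end{dfn}

A ring map $\lambda$ induces a map $\lambda^*$ of Steinberg groups.
The functor $\St(\Phi,-)$ commutes with direct limits, since each equality in it follows from finitely many relations. So does $\G(\Phi,-)$, being an affine scheme of finite presentation.

We use the following standard facts about $\G(\Phi,C)$, valid for every ring $C$ (see~\cite[Part~II, Ch.~1]{J} and~\cite{VP}).
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The elements $t_\alpha(\xi)$ satisfy~\eqref{add} and~\eqref{comm}.
\item\label{G2} For each root $\gamma$ there is an embedding $\SL_2(C)\to\G(\Phi,C)$ taking the elementary matrices to $t_{\pm\gamma}(\xi)$.
The images $h_\gamma(\varepsilon)$ of the matrices $\mathrm{diag}(\varepsilon,\varepsilon^{-1})$, for all $\gamma$, commute with each other and normalize each subgroup $t_\beta(C)$.
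The element $t_\gamma(1)t_{-\gamma}(-1)t_\gamma(1)$ conjugates $t_\beta(C)$ onto $t_{\sigma_\gamma\beta}(C)$.
\item\label{G3} For any basis $\Pi$ of $\Phi$ and any fixed order of the factors within each of the three products, the element
\[\prod_{\gamma\in\Pi}h_\gamma(\varepsilon_\gamma)\prod_{\alpha>0}t_\alpha(\xi_\alpha)\prod_{\alpha<0}t_\alpha(\xi_\alpha)\]
determines all the parameters $\varepsilon_\gamma$ and $\xi_\alpha$.
\end{enumerate}

\section{Steinberg groups modulo the center}\label{modcenter}

\subsection{Levi relators}

Let $I$ be a factorable ideal of a ring $C$; the case $I=C$ is allowed.
Put $H=\St(\Phi,I)$. By~\ref{G1} we have a map $\phi\colon H\to\G(\Phi,C)$.
Write $X_\alpha$ for the subgroup $x_\alpha(I)$.
For a subspace $V\subseteq\VV$ and a nonzero linear form $f$ on $\VV$ put
\[ L_V=\langle X_\alpha\mid \alpha\in\Phi\cap V\rangle,\qquad U_f=\langle X_\alpha\mid f(\alpha)>0\rangle. \]

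\begin{lemma}\label{levi}
With this notation:
\begin{enumerate}[label=(\alph*)]
\item\label{gen} $U_f$ and $U_{-f}$ generate $H$, and $H$ is perfect;
\item\label{inj} $\phi$ is injective on $U_f$;
\item\label{cent} if $V\neq\VV$, then $L_V\cap\Ker\phi$ is central in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{gen} Let $f(\alpha)=0$. By Lemma~\ref{roots}, $\alpha=\beta+\beta'$ for roots with $f(\beta)>0>f(\beta')$.
Since $I$ is factorable, each $x_\alpha(r)$ has the form $[x_\beta(r_1),x_{\beta'}(r_2)]$.
This proves the first claim. The second follows because every root is killed by some $f$.

\ref{inj} Order the roots with $f(\alpha)>0$ by increasing value of $f$.
By~\eqref{add} and~\eqref{comm}, every element of $U_f$ is a product $\prod x_\alpha(r_\alpha)$ taken in this order.
These roots are positive for a suitable basis, so~\ref{G3} applies.

\ref{cent} Choose $f$ vanishing on $V$. By~\eqref{comm}, $L_V$ normalizes $U_f$ and $U_{-f}$.
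If $k\in L_V\cap\Ker\phi$ and $u\in U_{\pm f}$, then $[k,u]\in U_{\pm f}\cap\Ker\phi=1$. Now use~\ref{gen}.
\end{proof}

In particular, $\KL(\Phi,R)$ is central in $\St(\Phi,R)$. We also need Gr\"un's lemma.

\begin{lemma}\label{grun}
Let $\Gamma$ be a perfect group. An automorphism of $\Gamma$ that induces the identity on $\Gamma/\Cent(\Gamma)$ is the identity. The group $\Gamma/\Cent(\Gamma)$ has trivial center.
\end{lemma}
\begin{proof}
A commutator does not change when its arguments are multiplied by central elements, so the automorphism fixes all commutators.
For the second claim apply the first to inner automorphisms.
\end{proof}

\subsection{Construction of the action}

\begin{proof}[Proof of Theorem~\ref{action}]
Take for $C$ the ring $A\ltimes I$, that is, $A\oplus I$ with the product $(a,r)(a',r')=(aa',\,ar'+a'r+rr')$. Put $\overline H=H/\Cent(H)$.

\emph{Step 1: a homomorphism $H\to\overline H$.}
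Fix $\gamma\in\Phi$ and $\xi\in A$, and put $t=t_\gamma(\xi)\in\G(\Phi,C)$.
Fix also roots $\gamma',\gamma''$ with $-\gamma=\gamma'+\gamma''$.
For $r\in I$ define
\begin{align*}
y_\alpha(r)&=x_{\gamma+\alpha}(N_{\gamma\alpha}\xi r)\,x_\alpha(r),\qquad\alpha\neq-\gamma,\\
y_{-\gamma}(r)&=[y_{\gamma'}(r_1),y_{\gamma''}(r_2)],
\end{align*}
where $r_1,r_2\in I$ are chosen so that $x_{-\gamma}(r)=[x_{\gamma'}(r_1),x_{\gamma''}(r_2)]$.
By~\ref{G1}, for every root $\alpha$ we have
\begin{equation}\label{lift}
\phi(y_\alpha(r))=t\,t_\alpha(r)\,t^{-1}.
\end{equation}
The word $y_\alpha(r)$ involves only roots in the span of $\gamma$ and $\alpha$ if $\alpha\neq-\gamma$, and only roots in the span of $\gamma$ and $\gamma'$ if $\alpha=-\gamma$.

Take a defining relator of $H$, attached to roots $\alpha$ and $\beta$ (with $\alpha=\beta$ for~\eqref{add}), and replace each $x$ in it by $y$.
By~\eqref{lift} the resulting element $k$ lies in $\Ker\phi$.
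It also lies in $L_V$, where $V$ is spanned by $\alpha,\beta,\gamma'$ if $\gamma$ is in the span of $\alpha$ and $\beta$, and by $\alpha,\beta,\gamma$ otherwise.
Since $\dim V\leq3<\ell$, Lemma~\ref{levi}\ref{cent} shows that $k$ is central.
Therefore $x_\alpha(r)\mapsto\overline{y_\alpha(r)}$ defines a homomorphism $c\colon H\to\overline H$.

\emph{Step 2: descent to $\overline H$.}
For a nonzero linear form $f$, let $E_f\leq\G(\Phi,A)$ be generated by the $t_\delta(\eta)$ with $f(\delta)=0$ and $\eta\in A$.
By~\ref{G1}, $E_f$ normalizes $\phi(U_f)$ and $\phi(U_{-f})$.
By Lemma~\ref{levi}\ref{inj} it therefore acts on $U_f$ and on $U_{-f}$. We denote this action by $u\mapsto{}^eu$.
Whenever $f(\gamma)=0$, we have
\begin{equation}\label{onU}
c(u)=\overline{{}^tu}\qquad\text{for all }u\in U_{\pm f},
\end{equation}
since this holds on the generators of $U_{\pm f}$.
Hence $c$ is surjective by Lemma~\ref{levi}\ref{gen}.
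So it maps the center of $H$ into the center of $\overline H$, which is trivial by Lemma~\ref{grun}.
Thus $c$ induces an endomorphism $c_\gamma(\xi)$ of $\overline H$.

\emph{Step 3: the relations.}
Suppose that roots $\gamma_1,\dots,\gamma_n$ lie in a hyperplane $\Ker f$ and that $t_{\gamma_1}(\xi_1)\cdots t_{\gamma_n}(\xi_n)=1$ in $\G(\Phi,A)$.
By~\eqref{onU}, the composite $c_{\gamma_1}(\xi_1)\circ\dots\circ c_{\gamma_n}(\xi_n)$ fixes the images of $U_f$ and $U_{-f}$ pointwise. Hence it is the identity.
This shows in turn that $c_\gamma(\xi)$ has inverse $c_\gamma(-\xi)$, that the automorphisms $c_\gamma(\xi)$ satisfy~\eqref{add} and~\eqref{comm}, and that Levi relators act trivially.
Formula~\eqref{formula} holds by construction.
\end{proof}

\section{Proof of main results}\label{main}

For $s\in R$ and a maximal ideal $M$ of $R$ we write $\lambda_s\colon R\to R_s$ and $\lambda_M\colon R\to R_M$ for the localization maps.

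\subsection{Dilation}

\begin{lemma}\label{dilation}
Let $s\in R$ and $g\in\St(\Phi,R)$ be such that $\lambda_s^*(g)\in\KL(\Phi,R_s)$.
Then there is an $m$ such that $g$ commutes with $x_\alpha(s^m\xi)$ for all $\alpha\in\Phi$ and $\xi\in R$.
\end{lemma}
\begin{proof}
Let $P=R[z]$, and let $\tau$ be the $P$-algebra endomorphism of $P[u]$ given by $\tau(u)=su^2$. Put
\[ B=\varinjlim\bigl(P[u]\xrightarrow{\ \tau\ }P[u]\xrightarrow{\ \tau\ }\cdots\bigr), \]
and let $I\trianglelefteq B$ be the limit of the ideals $uP[u]$.
For $p=\sum_{k\geq1}p_ku^k$ with $p_k\in P$ we have
\[ \tau(p)=s\cdot u\cdot\sum_{k\geq1}s^{k-1}p_ku^{2k-1}. \]
Hence $I$ is factorable and $sI=I$. Moreover $sp=0$ implies $\tau(p)=0$, so multiplication by $s$ is bijective on $I$.
Thus $I$ is an $R_s$-algebra. By Theorem~\ref{action}, the group $\St(\Phi,R)$ acts through $\lambda_s^*$ on the central quotient $\overline H$ of $H=\St(\Phi,I)$, and $g$ acts trivially.

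Let $H'$ be the image of $H$ in $\St(\Phi,B)$. It is perfect, and there is a natural surjection $\pi\colon\overline H\to H'/\Cent(H')$.
For $\xi\in R$, $r\in I$ and $\alpha\neq-\gamma$, relation~\eqref{comm} in $\St(\Phi,B)$ reads
\[ x_\gamma(\xi)\,x_\alpha(r)\,x_\gamma(\xi)^{-1}=x_{\gamma+\alpha}(N_{\gamma\alpha}\xi r)\,x_\alpha(r). \]
The $x_\alpha(r)$ with $\alpha\neq-\gamma$ generate $H$, by Lemma~\ref{levi}\ref{gen} with $f(\gamma)=0$.
So the image of $\St(\Phi,R)$ in $\St(\Phi,B)$ normalizes $H'$, and comparison with~\eqref{formula} shows that $\pi$ is $\St(\Phi,R)$-equivariant.
Hence conjugation by $g$ is trivial on $H'/\Cent(H')$. By Lemma~\ref{grun} it is trivial on $H'$.

In particular, $[g,x_\alpha(zu)]=1$ in $\St(\Phi,B)$ for all $\alpha$, where $zu$ is taken in the first copy of $P[u]$.
These finitely many equalities hold at a finite stage of the limit. Since $\tau^n(u)=s^{2^n-1}u^{2^n}$, for some $n$ we get
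\[ \bigl[g,\,x_\alpha(s^{2^n-1}zu^{2^n})\bigr]=1\quad\text{in }\St(\Phi,R[z,u])\text{ for all }\alpha. \]
Substituting $u=1$ and $z=\xi$ gives the claim with $m=2^n-1$.
\end{proof}

\subsection{Local rings and centrality of $\K_2$}

The next lemma follows from~\cite[Theorem~2.13]{St73}, by which $\K_2$ of a local ring is generated by Steinberg symbols.
For completeness we give a direct proof, using O.~Tavgen's rank reduction~\cite{Tav} in the form found in~\cite{SSV}.

\begin{lemma}\label{local}
If $A$ is a local ring, then $\K_2(\Phi,A)=\KL(\Phi,A)$.
\end{lemma}
\begin{proof}
We work in $\Gamma=\St(\Phi,A)/\KL(\Phi,A)$, keeping the notation $X_\alpha$, $L_V$, $U_f$ for the images of these subgroups. We must show that $\phi\colon\Gamma\to\G(\Phi,A)$ is injective.
By the definition of $\Gamma$, it is injective on each $L_V$ with $V\neq\VV$.

Since $A$ is local, the top left entry of a matrix in $\SL_2(A)$ either is a unit or becomes one when the second row is added to the first.
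Hence, by~\ref{G2}, the group $L_\gamma=\langle X_\gamma,X_{-\gamma}\rangle$ is a copy of $\SL_2(A)$, and
\[ L_\gamma=T_\gamma X_\gamma X_{-\gamma}X_\gamma, \]
where $T_\gamma$ is its diagonal subgroup.
Any two roots span a proper subspace, so the remaining assertions of~\ref{G2} also hold in $\Gamma$.
Fix a basis $\Pi$. Then $T=\prod_{\gamma\in\Pi}T_\gamma$ is an abelian subgroup normalizing every $X_\alpha$.
Moreover the $L_\gamma$ with $\gamma\in\Pi$ generate $\Gamma$, since every root is obtained from a simple root by simple reflections.

Let $U^\pm$ be generated by the $X_\alpha$ with $\pm\alpha>0$, and put $Y=TU^+U^-U^+$.
Given $\gamma\in\Pi$, choose $f$ vanishing on $\gamma$ and positive on the other simple roots.
Then $L_\gamma$ normalizes $U_{\pm f}$, and $U^\pm=X_{\pm\gamma}U_{\pm f}$. Therefore
\[ Y=T\,X_\gamma X_{-\gamma}X_\gamma\,U_fU_{-f}U_f=T\,L_\gamma\,U_fU_{-f}U_f. \]
As $T$ normalizes $L_\gamma$, we get $L_\gamma Y=Y$ for all $\gamma\in\Pi$, so $Y=\Gamma$.
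Consequently every element of $\Gamma$ is conjugate to an element of $TU^+U^-$. By~\ref{G3}, the only element of this set in $\Ker\phi$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{centrality}]
Let $g\in\K_2(\Phi,R)$. By~\eqref{add}, the set
\[ J=\{b\in R\mid [g,x_\alpha(b\xi)]=1\text{ for all }\alpha\in\Phi,\ \xi\in R\} \]
is an ideal. Let $M$ be a maximal ideal of $R$.
By Lemma~\ref{local}, $\lambda_M^*(g)$ is a finite product of Levi relators.
This statement involves finitely many elements of $R_M$ and finitely many equalities in $\St(\Phi,R_M)$ and $\G(\Phi,R_M)$.
Since $R_M=\varinjlim_{s\notin M}R_s$, it follows that $\lambda_s^*(g)\in\KL(\Phi,R_s)$ for some $s\notin M$.
By Lemma~\ref{dilation}, $J$ contains a power of $s$, so $J\not\subseteq M$.
As $M$ was arbitrary, $J=R$. Thus $g$ commutes with all generators of $\St(\Phi,R)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{uce}]
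For these $\Phi$ the group $\St(\Phi,R)$ is perfect and all its central extensions split~\cite[Theorem~5.3]{St71}.
A central extension with these two properties is universal~\cite[\S~5]{M}.
\end{proof}

\begin{rem}
The same proof covers $\rB_\ell$ and $\rC_\ell$ for $\ell\geq4$, and $\rF_4$.
Use the full Chevalley commutator formula in~\eqref{formula} and~\eqref{comm}, and require every element of $I$ to have the form $r_1r_2^2$.
This holds for unital rings, and also in Lemma~\ref{dilation}, because $\tau^2(uP[u])\subseteq u^4P[u]$.

Only Lemma~\ref{levi}\ref{gen} and the definition of $y_{-\gamma}$ need a change.
The proof of Lemma~\ref{roots} gives a root $\beta\notin V$ not orthogonal to $\alpha$. It suffices to write $x_\alpha(r)$ as a word involving only roots other than $\pm\alpha$ in the plane of $\alpha$ and $\beta$.
If this plane has type $\rA_2$, we argue as before. If it has type $\rB_2$, we solve for one of the two factors on the right in
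\[ [x_\mu(r_1),x_\nu(r_2)]=x_{\mu+\nu}(\pm r_1r_2)\,x_{\mu+2\nu}(\pm r_1r_2^2), \]
where $\mu$ is long and $\nu$ is short.
Finally, all roots of at least one length lie in planes of type $\rA_2$, so their root subgroups lie in $[H,H]$. The last formula then gives the same for the other length, so $H$ is perfect.
\end{rem}

\end{document}
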